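\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\title[On Nakayama's inequality]{On the failure of Nakayama's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ks}{\kappa_\sigma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We disprove Nakayama's subadditivity inequality for the numerical dimension $\ks$, whose published proof has been known to be incomplete. If the numerical dimensions on the fiber and on the base are $a$ and $b$, the inequality predicts at least $a+b$ on the total space. We give klt counterexamples for all $a,b\geq 2$, and a counterexample on a manifold with trivial canonical bundle. The weaker bound $\max\{a,b\}+1$ is true, and our examples attain it whenever $a\leq 4$ or $b\leq 4a/5$. The proof rests on a formula which expresses the growth of sections of certain adjoint divisors by successive minima of lattices.
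\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

We begin with the numerical analogue of the Iitaka conjecture stated by Nakayama in \cite[Chapter V, 4.1.~Theorem (1)]{nakayama}. It is a principal application of his theory of $\omega$-sheaves. Here $\ks$ is Nakayama's numerical dimension (see Definition \ref{def-ks}).

\begin{prob}[Nakayama's inequality]\label{prob}
Let $X$ be a normal projective variety, let $Y$ be a smooth projective variety, and let $f\colon X\to Y$ be surjective with connected fibers. Let $(X,\Delta)$ be a pair, with $\Delta$ an effective $\mathbb R$-divisor, which is log canonical over the generic point of $Y$. Suppose that $D$ is an $\mathbb R$-Cartier $\mathbb R$-divisor and that $D-(K_{X/Y}+\Delta)$ is nef. Does
\begin{equation}\label{eq-N}
\ks(X,D+f^*Q)\geq \ks(F,D|_F)+\ks(Y,Q)
\end{equation}
hold for every $\mathbb R$-divisor $Q$ on $Y$ and a sufficiently general fiber $F$?
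\end{prob}

After Lesieutre \cite{lesieutre} found that the various notions of numerical dimension disagree, Fujino observed that the available proofs of \eqref{eq-N} are incomplete. He proved the two weaker statements in which one $\ks$ on the right is replaced by the Iitaka dimension (see \cite[Section 3]{fujino-corri} and \cite[Theorem 1.12]{fujino-omega}). He also reduced \eqref{eq-N} to the conjecture that $h^0(\lfloor mD\rfloor+A)\geq Cm^{\ks(D)}$ for all large and divisible $m$ (see \cite[Conjecture 11.6]{fujino-omega}). For related positive results, see \cite{choi-park}, \cite{ejiri}, and \cite{he-zhou}.

Filip, Lesieutre, and Tosatti \cite{flt} disproved Fujino's conjecture. They found divisors on Wehler varieties whose numbers of sections oscillate according to the cusp excursions of a geodesic. This does not decide Problem \ref{prob}, because $D|_F$ is not arbitrary. It is the sum of a log canonical divisor and a nef divisor, and \eqref{eq-N} would follow from Fujino's conjecture for such divisors alone.

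Our main result is that \eqref{eq-N} itself is false, and that the defect is unbounded.

\begin{thm}\label{thm-main}
Let $a,b\geq 2$ be integers. There exist $f\colon X\to Y$, $\Delta$, $D$, and $Q$ as in Problem \ref{prob} such that
$$
\ks(F,D|_F)=a,\qquad \ks(Y,Q)=b,
$$
and
$$
\ks(X,D+f^*Q)=\max\left\{a,\ b+\left\lfloor \frac a5\right\rfloor\right\}+1<a+b.
$$
Moreover, $X=F\times Y$ is smooth, $f$ is the projection, $\Delta$ is a $\mathbb Q$-divisor, and $(X,\Delta)$ is klt. When $a=b=2$, we can take $\dim F=\dim Y=5$.
\end{thm}

The inequality fails even when the canonical bundles are trivial and the boundary is arbitrarily small.

\begin{thm}\label{thm-CY}
There exist a smooth projective threefold $V$ with $K_V\sim 0$, a prime divisor $N$, and nef $\mathbb R$-divisors $P$ and $P'$ on $V$ with the following property. Let $\varepsilon>0$. On $F=Y=V^3$, put
$$
D_F=\sum_{i=1}^3\pr_i^*(P+\varepsilon N)\quad\text{and}\quad Q=\sum_{i=1}^3\pr_i^*(P'+\varepsilon N).
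$$
Then
$$
\ks(F,D_F)=\ks(Y,Q)=5\quad\text{and}\quad \ks(F\times Y,\pr_F^*D_F+\pr_Y^*Q)=9.
$$
In particular, this is a counterexample to \eqref{eq-N} for all small $\varepsilon$.
\end{thm}

The next statement shows how close these examples are to the worst possible ones. It is a short deduction from known results. Part (2) depends on the recent existence theorem for minimal models in \cite{openai}, which is used nowhere else in this paper.

\begin{thm}[see Section \ref{sec7}]\label{thm-true}
In Problem \ref{prob}, put $a=\ks(F,D|_F)$ and $b=\ks(Y,Q)$, and assume that $a,b\geq 0$.
\begin{itemize}
\item[(1)] We always have $\ks(X,D+f^*Q)\geq \max\{a,b\}+\min\{a,b,1\}$.
\item[(2)] If $D$ and $\Delta$ are $\mathbb Q$-divisors, then \eqref{eq-N} holds.
\end{itemize}
\end{thm}

Thus, for prescribed $a$ and $b$, Nakayama's inequality is valid if and only if $\min\{a,b\}\leq 1$. For $a,b\geq 2$, the optimal lower bound is $\max\{a,b\}+1$ whenever $a\leq 4$ or $b\leq a-\lfloor a/5\rfloor$. We do not determine the optimal bound for the remaining pairs (see Remark \ref{rem-five}).

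We obtain Theorem \ref{thm-main} from a precise formula. For a unit vector $\theta\in\mathbb R^g$, let $d_\theta(m)$ be the least number $d$ such that
$$
|x|^2+m(\theta\cdot x)^2\leq d
$$
has $g$ linearly independent solutions $x\in\mathbb Z^g$.

\begin{thm}[see Theorem \ref{thm-fund}]\label{thm-growth}
Let $2\leq g\leq 5$ and $r\geq 1$. There exists a klt pair $(F,\Delta_F)$, where $F$ is a smooth projective variety of dimension $g+r$ and $\Delta_F$ is a $\mathbb Q$-divisor, with the following property. For every unit vector $\theta\in\mathbb R^g$, there is a nef $\mathbb R$-divisor $M_\theta$ on $F$ such that
$$
h^0\bigl(F,\lfloor m(K_F+\Delta_F+M_\theta)\rfloor+A\bigr)\asymp m\,d_\theta(m)^r
$$
for every sufficiently ample Cartier divisor $A$.
\end{thm}

Here is the idea of the proof. The form $(\theta\cdot x)^2$ defines a nef class $P$ on the $g$-th power of an elliptic curve. An ample line bundle at bounded distance from $mP$ has about $m$ sections, and their largest order of vanishing at the origin is about $d_\theta(m)$. This order is about $m^{1/g}$ at most scales. It is much larger at the scales where $\theta$ looks rational, since the line bundle then contains a high multiple of an abelian divisor. A projective bundle converts orders of vanishing into numbers of sections. The use of such bundles over abelian varieties goes back to Cutkosky \cite{cutkosky} and Nakayama \cite[Chapter IV]{nakayama}, and the use of Diophantine approximation to produce oscillation comes from \cite{flt}.

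The main point is to make the resulting divisor adjoint. We divide the abelian variety by the sixth roots of unity (for such quotients, see \cite{kollar-larsen}). The divisor over the origin then has discrepancy $g/6-1$. This is negative for $g\leq 5$, which leaves enough room for an effective klt boundary on the projective bundle. Finally, a theorem of Roy supplies two vectors $\theta$ and $\theta'$ which never look rational at the same scale.

The paper is arranged as follows. Section \ref{sec2} contains definitions, and Section \ref{sec3} contains formal lemmas on the growth of sections. In Section \ref{sec4}, we study $d_\theta(m)$ and relate it to linear systems on abelian varieties. Theorem \ref{thm-growth} is proved in Section \ref{sec5}, and Theorems \ref{thm-main} and \ref{thm-CY} in Section \ref{sec6}. Section \ref{sec7} treats Theorem \ref{thm-true}.

All varieties are defined over $\mathbb C$. For positive functions $u$ and $v$ of a positive integer $m$, we write $u\lesssim v$ if $u/v$ is bounded, and $u\asymp v$ if $u\lesssim v\lesssim u$. Implied constants may depend on everything except $m$.

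\section{Preliminary}\label{sec2}

In this section and the next, $V$ is a smooth projective variety and $D$ is an $\mathbb R$-divisor on $V$.

\begin{defn}[{Numerical dimensions, see \cite[Chapter V, 2.5.~Definition]{nakayama}}]\label{def-ks}
Assume that $D$ is pseudo-effective. Then $\ks(V,D)$ is the largest integer $k$ such that
$$
\limsup_{m\to\infty}\frac{h^0(V,\lfloor mD\rfloor+A)}{m^k}>0
$$
for some Cartier divisor $A$. Replacing $\limsup$ with $\liminf$, we get $\ks^-(V,D)$. Both are $-\infty$ when $D$ is not pseudo-effective. On a normal variety, they are computed after pulling back to a resolution.
\end{defn}

It is convenient to allow other roundings of $mD$.

\begin{defn}[Growth]\label{def-growth}
A sequence $(B_m)_{m\geq 1}$ of Cartier divisors is {\em admissible} for $D$ if the classes of $B_m-mD$ form a bounded subset of $N^1(V)_{\mathbb R}$. Let $u(m)\geq 1$ be a function. We say that $D$ {\em has growth} $u$ if
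\begin{itemize}
\item[(a)] $h^0(V,B_m)\lesssim u(m)$ for every admissible sequence, and
\item[(b)] $h^0(V,B_m)\gtrsim u(m)$ for some admissible sequence.
\end{itemize}
This depends only on the numerical class of $D$, and it implies that $D$ is pseudo-effective.
\end{defn}

\section{Preliminary lemmas}\label{sec3}

The first lemma says that growth can be computed from any one admissible sequence.

\begin{lem}\label{lem-test}
Let $(B_m)$ and $(B'_m)$ be admissible for $D$, and let $G$ be a big Cartier divisor. Then, for every large integer $k$, we have $h^0(V,B'_m)\leq h^0(V,B_m+kG)$ for all $m$. Consequently, $D$ has growth $u$ if and only if
$$
h^0(V,B_m+kG)\asymp u(m)
$$
for every large $k$.
\end{lem}

\begin{proof}
Let $H$ be very ample and put $n=\dim V$. The classes $B_m-B'_m$ are bounded. Hence there is a Cartier divisor $A$ such that
$$
B_m-B'_m+A-K_V-(n+1)H
$$
is nef for all $m$. By Kodaira vanishing and Castelnuovo--Mumford regularity, $|B_m-B'_m+A|$ is free. Since $G$ is big, $|kG-A|\neq\emptyset$ for large $k$. Therefore $|B_m+kG-B'_m|\neq\emptyset$ for all $m$.
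\end{proof}

In particular, if $D$ has growth $u$, then $h^0(V,\lfloor mD\rfloor+A)\lesssim u(m)$ for every $A$, and the two sides are comparable when $A$ is sufficiently ample. This gives:

\begin{lem}\label{lem-ks}
Assume that $D$ has growth $u$. Let $e$ be a real number such that $u(m)\lesssim m^e$ and $\limsup_{m\to\infty}u(m)/m^e>0$. Then $\ks(V,D)=\lfloor e\rfloor$.
\end{lem}

We also need the behavior of growth under finite covers and products.

\begin{lem}\label{lem-finite}
Let $\tau\colon\widetilde V\to V$ be a finite surjective morphism from a smooth projective variety. If $\tau^*D$ has growth $u$, then so does $D$.
\end{lem}

\begin{proof}
The pull-back of an admissible sequence $(B_m)$ is admissible. This gives (a) in Definition \ref{def-growth}. Let $G$ be ample on $V$. By Lemma \ref{lem-test}, there is $k$ with $h^0(\widetilde V,\tau^*(B_m+kG))\gtrsim u(m)$. The locally free sheaf $\tau_*\mathcal O_{\widetilde V}$ embeds in $\mathcal O_V(A)^{\oplus l}$ for some $A$ and $l$. By the projection formula,
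$$
h^0(\widetilde V,\tau^*(B_m+kG))\leq l\cdot h^0(V,B_m+kG+A).
$$
This gives (b).
\end{proof}

\begin{lem}\label{lem-product}
If $D_i$ has growth $u_i$ on a smooth projective variety $V_i$ for $i=1,2$, then $\pr_1^*D_1+\pr_2^*D_2$ has growth $u_1u_2$ on $V_1\times V_2$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem-test} to $B_m=\pr_1^*\lfloor mD_1\rfloor+\pr_2^*\lfloor mD_2\rfloor$ and $G=\pr_1^*G_1+\pr_2^*G_2$ with $G_i$ ample, and use the K\"unneth formula.
\end{proof}

\section{Successive minima and abelian varieties}\label{sec4}

Let $g\geq 2$ and let $\theta\in\mathbb R^g$ be a unit vector. We consider the quadratic forms
$$
\psi_m(x)=|x|^2+m(\theta\cdot x)^2.
$$
The determinant of a quadratic form means that of its symmetric matrix, so $\det\psi_m=m+1$. The number $d_\theta(m)$ is the last successive minimum of $\psi_m$ on $\mathbb Z^g$. It is nondecreasing in $m$, and
\begin{equation}\label{eq-d}
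1\leq d_\theta(m)\leq m+1.
\end{equation}

We first recall Roy's theorem in the parametric geometry of numbers. A {\em $g$-system} on $[q_0,\infty)$, where $q_0\geq 0$, is a continuous piecewise linear map $(\Phi_1,\ldots,\Phi_g)\colon[q_0,\infty)\to\mathbb R^g$ with the following properties.
\begin{itemize}
\item[(S1)] $0\leq\Phi_1(q)\leq\cdots\leq\Phi_g(q)$ and $\sum_j\Phi_j(q)=q$.
\item[(S2)] On each interval of linearity, one component has slope $1$ and the others are constant.
\item[(S3)] If $\Phi_i$ has slope $1$ just before a break point $q$, if $\Phi_j$ has slope $1$ just after $q$, and if $i<j$, then $\Phi_i(q)=\cdots=\Phi_j(q)$.
\end{itemize}

\begin{thm}[{Roy, see \cite{roy1} and \cite{roy2}}]\label{thm-roy}
For every $g$-system $(\Phi_1,\ldots,\Phi_g)$ on $[q_0,\infty)$, there is a unit vector $\theta\in\mathbb R^g$ with the following property. If $\lambda_1(q)\leq\cdots\leq\lambda_g(q)$ are the successive minima of the convex body
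$$
\{x\in\mathbb R^g \mid |x|\leq 1,\ |\theta\cdot x|\leq e^{-q}\}
$$
with respect to $\mathbb Z^g$, then $\log\lambda_j(q)-\Phi_j(q)$ is bounded on $[q_0,\infty)$ for every $j$.
\end{thm}

We use it to prescribe the scales at which $d_\theta(m)$ is large.

\begin{lem}\label{lem-dio}
Let $g,g'\geq 2$ be integers, and let $1/g<\gamma<1$ and $1/g'<\gamma'<1$. There exist unit vectors $\theta\in\mathbb R^g$ and $\theta'\in\mathbb R^{g'}$ and a constant $C$ such that
\begin{itemize}
\item[(i)] $m^{1/g}\lesssim d_\theta(m)\lesssim m^\gamma$ and $m^{1/g'}\lesssim d_{\theta'}(m)\lesssim m^{\gamma'}$,
\item[(ii)] $\limsup d_\theta(m)/m^\gamma>0$ and $\limsup d_{\theta'}(m)/m^{\gamma'}>0$, and
\item[(iii)] for every $m$, we have $d_\theta(m)\leq Cm^{1/g}$ or $d_{\theta'}(m)\leq Cm^{1/g'}$.
\end{itemize}
\end{lem}

\begin{proof}
We construct $\theta$ and $\theta'$ from two explicit systems.
\setcounter{step}{0}
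\begin{step}\label{step-system}
Let $0<q_0<q_1<\cdots$ tend to infinity. We put $\Phi_j(q_i)=q_i/g$ for all $i$ and $j$. On $[q_i,q_{i+1}]$, we let $\Phi_g,\Phi_{g-1},\ldots,\Phi_1$ rise from $q_i/g$ to $q_{i+1}/g$ with slope $1$, one after another in this order. Condition (S3) is relevant only at the points $q_i$, where all components agree. So this is a $g$-system, and
\begin{equation}\label{eq-Phi}
\Phi_g(q)=\min\left\{\frac{q_i}{g}+q-q_i,\ \frac{q_{i+1}}g\right\}\qquad (q_i\leq q\leq q_{i+1}).
\end{equation}
Let $\theta$ be given by Theorem \ref{thm-roy}. For $q=\frac12\log m$, the convex body in that theorem lies between $\{\psi_m\leq 1\}$ and $\{\psi_m\leq 2\}$. Hence
\begin{equation}\label{eq-dPhi}
\log d_\theta(m)=2\Phi_g\left(\tfrac12\log m\right)+O(1).
\end{equation}
\end{step}
\begin{step}
We put
$$
\rho=\frac{(g-1)\gamma}{1-\gamma}>1\quad\text{and}\quad \rho'=\frac{(g'-1)\gamma'}{1-\gamma'}>1,
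$$
and fix $T>\max\{\rho,\rho'\}$. The intervals
$$
I_k=[T^{2k},\rho T^{2k}]\quad\text{and}\quad I'_k=[T^{2k+1},\rho'T^{2k+1}]\qquad(k\geq 0)
$$
are pairwise disjoint. In Step \ref{step-system}, we choose $(q_i)$ so that every $I_k$ is one of the intervals $[q_i,q_{i+1}]$ and all the other intervals have length at most $1$.

We always have $\Phi_g(q)\geq q/g$. Outside $\bigcup_kI_k$, we have $\Phi_g(q)\leq (q+1)/g$. By \eqref{eq-Phi}, the maximum of $\Phi_g(q)/q$ on $I_k=[q_i,q_{i+1}]$ is attained at $q^*=q_i+(q_{i+1}-q_i)/g$ and is equal to
$$
\frac{q_{i+1}}{(g-1)q_i+q_{i+1}}=\frac{\rho}{g-1+\rho}=\gamma.
$$
Now \eqref{eq-dPhi} gives (i) for $\theta$. Taking $m=\lceil e^{2q^*}\rceil$, we also get (ii). We construct $\theta'$ in the same way from the intervals $I'_k$. Since $\frac12\log m$ cannot belong to both $\bigcup_kI_k$ and $\bigcup_kI'_k$, we obtain (iii).
\end{step}
This proves the lemma.
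\end{proof}

We turn to geometry. From now on,
$$
E=\mathbb C/\mathbb Z[\zeta],\qquad \zeta=e^{2\pi\sqrt{-1}/6}.
$$
Let $c\sqrt{-1}\,dz\wedge d\overline z$ represent the class of a point on $E$. To a real quadratic form $\varphi=\sum a_{ij}x_ix_j$ with $a_{ij}=a_{ji}$, we attach the class $[\varphi]$ of $c\sqrt{-1}\sum a_{ij}\,dz_i\wedge d\overline z_j$ on $E^g$.

A nonzero integral linear form $\ell$ defines a homomorphism $\ell\colon E^g\to E$, and $[\ell^2]$ is the class of the divisor $\ell^*(0)$. The squares $x_i^2$ and $(x_i+x_j)^2$ generate the lattice of forms with integral matrix. Hence $[\varphi]\in N^1(E^g)_{\mathbb R}$, and $[\varphi]$ is the class of a Cartier divisor if all $a_{ij}$ are integers.

The class $[\varphi]$ is nef if $\varphi\geq 0$, it is ample if $\varphi$ is positive definite, and $[\varphi]^g=g!\det\varphi$. Therefore an ample divisor of class $[\varphi]$ has exactly $\det\varphi$ independent sections. We put $\Theta=\sum_i\pr_i^*(0)$. Its class is $[\,|x|^2]$.

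By rounding the entries of $\psi_m$ and adding $g|x|^2$, we obtain Cartier divisors $L_m$ on $E^g$ of class $[\varphi_m]$ with
\begin{equation}\label{eq-L}
\psi_m\leq\varphi_m\leq\psi_m+2g|x|^2.
\end{equation}
We fix them, and put $L_{m,k}=L_m+k\Theta$.

\begin{lem}\label{lem-abelian}
Fix an integer $k\geq 0$. There are positive constants $C_1$, $C_2$, and $c_3$ such that the following statements hold for every $m$.
\begin{itemize}
\item[(1)] $h^0(E^g,L_{m,k})\leq C_1m$.
\item[(2)] Every member of $|L_{m,k}|$ has multiplicity at most $C_2d_\theta(m)$ at the origin.
\item[(3)] The sections of $L_{m,k}$ which vanish to order at least $t_m=\lfloor c_3d_\theta(m)\rfloor$ at every $3$-torsion point of $E^g$ form a space of dimension at least $2^{-g}m$.
\end{itemize}
\end{lem}

\begin{proof}
The class of $L_{m,k}$ is $[\varphi]$ with $\psi_m\leq\varphi\leq C\psi_m$, where $C=2g+k+1$. Thus $h^0(E^g,L_{m,k})\leq C^g(m+1)$, which gives (1).

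Let $d_1\leq\cdots\leq d_g=d_\theta(m)$ be the successive minima of $\psi_m$. We take independent vectors $v_i\in\mathbb Z^g$ with $\psi_m(v_i)=d_i$. The matrix $U$ with columns $v_i$ defines an isogeny $U\colon E^g\to E^g$, and
$$
\varphi(Ux)\leq C\psi_m(Ux)\leq Cgd_g|x|^2.
$$
Hence $Cgd_g\Theta-U^*B$ is nef for $B\in|L_{m,k}|$. Since $U$ is \'etale and $3\Theta$ is very ample,
$$
\mult_0B=\mult_0U^*B\leq U^*B\cdot(3\Theta)^{g-1}\leq 3^{g-1}g!\,Cg\,d_g.
$$
This is (2).

For (3), we consider the nonzero integral linear form $\ell(x)=\det(v_1,\ldots,v_{g-1},x)$. Hadamard's inequality and Minkowski's second theorem (see \cite[Chapter VIII]{cassels}) give
$$
\det\psi_m\cdot\ell(x)^2\leq d_1\cdots d_{g-1}\psi_m(x)\quad\text{and}\quad d_1\cdots d_g\leq C'\det\psi_m,
$$
where $C'$ depends only on $g$. Therefore $d_g\ell^2\leq C'\psi_m$. We put $c_3=1/(18C')$, so that
$$
\varphi-9t_m\ell^2\geq\tfrac12\psi_m.
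$$
The divisor $B_\ell=(3\ell)^*(0)$ has class $[9\ell^2]$ and contains all $3$-torsion points. By the last inequality, $h^0(E^g,L_{m,k}-t_mB_\ell)\geq 2^{-g}(m+1)$. This gives (3).
\end{proof}

\section{The growth formula}\label{sec5}

This section contains the main construction. We fix $g\geq 2$ and $r\geq 1$.

The group $\mu_6=\langle\zeta\rangle$ acts on $E^g$ by scalar multiplication. Finitely many points have a nontrivial stabilizer. Let $\alpha\colon\widetilde Z\to E^g$ be the blow-up at all of them, and let
$$
\tau\colon\widetilde Z\to Z=\widetilde Z/\mu_6
$$
be the quotient. Each stabilizer acts on the tangent space by scalars. So it fixes the corresponding exceptional divisor pointwise and acts faithfully in the normal direction. Hence $Z$ is smooth.

Let $\Gamma_0,\Gamma_1,\ldots,\Gamma_l\subset Z$ be the images of the $\alpha$-exceptional divisors, where $\Gamma_0$ comes from the divisor $\widetilde\Gamma_0$ over the origin. They are smooth and disjoint. Let $e_j$ be the ramification index of $\tau$ over $\Gamma_j$. Then $e_0=6$ and $\tau^*\Gamma_0=6\widetilde\Gamma_0$. Every $\alpha$-exceptional divisor has coefficient $g-1$ in $K_{\widetilde Z}$, so the Hurwitz formula gives
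\begin{equation}\label{eq-KZ}
K_Z\sim_{\mathbb Q}\sum_{j=0}^l\left(\frac g{e_j}-1\right)\Gamma_j=\left(\frac g6-1\right)\Gamma_0+R-R'.
\end{equation}
Here $R$ and $R'$ are effective $\mathbb Q$-divisors without common components, supported on $\Gamma_1\cup\cdots\cup\Gamma_l$. Note that $\lfloor R'\rfloor=0$ and that $\tau^*R$ is integral.

Let $\theta\in\mathbb R^g$ be a unit vector. The class $[(\theta\cdot x)^2]$ is represented by a real combination of divisors $\ell^*(0)$, and these divisors are $\mu_6$-invariant. Hence there is an $\mathbb R$-divisor $P_\theta$ on $Z$ with
$$
\tau^*P_\theta\equiv\alpha^*[(\theta\cdot x)^2].
$$
It is nef. We consider the bundle of one-dimensional quotients
$$
\pi\colon F=F_{g,r}=\mathbb P_Z\bigl(\mathcal O_Z\oplus\mathcal O_Z(-\Gamma_0)^{\oplus r}\bigr)\to Z.
$$
The summand $\mathcal O_Z$ gives a section $x_0$ of $\mathcal O_F(1)$. Let $N$ be its zero divisor. We put
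$$
D_\theta=\pi^*(P_\theta+R)+\frac1{12}N.
$$

\begin{thm}\label{thm-fund}
With the above notation, the following statements hold.
\begin{itemize}
\item[(1)] $D_\theta$ has growth $m\,d_\theta(m)^r$.
\item[(2)] If $g\leq 5$, then there is an effective $\mathbb Q$-divisor $\Delta_F$, independent of $\theta$, such that $(F,\Delta_F)$ is klt and
$$
D_\theta\sim_{\mathbb Q}K_F+\Delta_F+\pi^*P_\theta.
$$
\end{itemize}
\end{thm}

Theorem \ref{thm-growth} follows from this with $M_\theta=\pi^*P_\theta$.

\begin{proof}
We prove (1) in Steps \ref{step-cover}--\ref{step-lower} and (2) in Steps \ref{step-boundary} and \ref{step-klt}.
\setcounter{step}{0}
\begin{step}[Reduction to $E^g$]\label{step-cover}
Let $\widetilde\pi\colon\widetilde F=F\times_Z\widetilde Z\to\widetilde Z$ be the induced bundle, and let $\widetilde N$ be the pull-back of $N$. By Lemma \ref{lem-finite}, it suffices to treat the pull-back of $D_\theta$ to $\widetilde F$. By \eqref{eq-L}, the sequence
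$$
B_m=\widetilde\pi^*(\alpha^*L_m+m\tau^*R)+\left\lceil\frac m{12}\right\rceil\widetilde N
$$
is admissible for it. Since $\widetilde N$ is $\widetilde\pi$-ample and $\alpha^*\Theta$ is big, $G=\widetilde N+k_0\widetilde\pi^*\alpha^*\Theta$ is big for some positive integer $k_0$.

We fix $k\geq 0$ and put $j_m=\lceil m/12\rceil+k$. We have
$$
\widetilde\pi_*\mathcal O_{\widetilde F}(j_m\widetilde N)\simeq\bigoplus_{i=0}^{j_m}\mathcal O_{\widetilde Z}(-6i\widetilde\Gamma_0)^{\oplus\binom{i+r-1}{r-1}}.
$$
The divisor $\tau^*R$ is effective, $\alpha$-exceptional, and disjoint from $\widetilde\Gamma_0$. Therefore
\begin{equation}\label{eq-sum}
h^0(\widetilde F,B_m+kG)=\sum_{i=0}^{j_m}\binom{i+r-1}{r-1}\,h^0\bigl(E^g,\mathcal O(L_{m,kk_0})\otimes\mathfrak m_0^{6i}\bigr),
\end{equation}
where $\mathfrak m_0$ is the ideal of the origin. By Lemma \ref{lem-test}, it is enough to show that \eqref{eq-sum} is comparable to $m\,d_\theta(m)^r$.
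\end{step}
\begin{step}[Upper bound]
By Lemma \ref{lem-abelian} (2), the terms with $i>C_2d_\theta(m)$ vanish. We note that
$$
\frac{(s+1)^r}{r!}\leq\sum_{i=0}^s\binom{i+r-1}{r-1}=\binom{s+r}{r}\leq(s+1)^r
$$
for every integer $s\geq 0$. By Lemma \ref{lem-abelian} (1), the sum \eqref{eq-sum} is thus at most
$$
C_1m\,(C_2d_\theta(m)+1)^r\lesssim m\,d_\theta(m)^r.
$$
\end{step}
\begin{step}[Lower bound]\label{step-lower}
We put $s_m=\min\{j_m,\lfloor t_m/6\rfloor\}$, with $t_m$ as in Lemma \ref{lem-abelian} (3). By \eqref{eq-d}, we have $s_m+1\gtrsim d_\theta(m)$. The terms of \eqref{eq-sum} with $i\leq s_m$ contribute at least
$$
2^{-g}m\cdot\frac{(s_m+1)^r}{r!}\gtrsim m\,d_\theta(m)^r.
$$
This proves (1).
\end{step}
\begin{step}[The boundary]\label{step-boundary}
We now assume that $g\leq 5$. The $r$ summands $\mathcal O_Z(-\Gamma_0)$ give sections $x_1,\ldots,x_r$ of $\mathcal O_F(N+\pi^*\Gamma_0)$. Let $y$ be the canonical section of $\mathcal O_F(\pi^*\Gamma_0)$, and let
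$$
\Lambda\subset|N+\pi^*\Gamma_0|
$$
be the linear system spanned by $yx_0,x_1,\ldots,x_r$. The sections $x_0,\ldots,x_r$ are homogeneous coordinates on the fibers of $\pi$. Hence the base scheme of $\Lambda$ is
$$
S=\{y=x_1=\cdots=x_r=0\}.
$$
It is smooth of codimension $r+1$. It lies in $\pi^*\Gamma_0$, and it is disjoint from $N$ and from $\pi^*\Gamma_j$ for $j\geq 1$.

We take general members $H_1,\ldots,H_{r+1}$ of $\Lambda$ and put
$$
\Delta_F=\frac{11}{12}N+\frac{r+\frac16}{r+1}\sum_{i=1}^{r+1}H_i+\pi^*\left(\frac{5-g}6\Gamma_0+R'\right).
$$
This is effective because $g\leq 5$. We have
$$
K_F\sim\pi^*(K_Z-r\Gamma_0)-(r+1)N.
$$
We substitute \eqref{eq-KZ} and $H_i\sim N+\pi^*\Gamma_0$ into $K_F+\Delta_F$. The coefficients of $N$ and $\pi^*\Gamma_0$ become
$$
-(r+1)+\frac{11}{12}+r+\frac16=\frac1{12}
\quad\text{and}\quad
\frac g6-1-r+r+\frac16+\frac{5-g}6=0.
$$
Therefore
$$
K_F+\Delta_F\sim_{\mathbb Q}\pi^*R+\frac1{12}N=D_\theta-\pi^*P_\theta.
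$$
\end{step}
\begin{step}[Singularities]\label{step-klt}
Let $\sigma\colon F'\to F$ be the blow-up along $S$, with exceptional divisor $S'$. The total transform of $N+\sum_j\pi^*\Gamma_j$ has simple normal crossing support, and the linear system $\sigma^*\Lambda-S'$ is free. By Bertini's theorem, $\sigma$ is a log resolution of $(F,\Delta_F)$.

We write $K_{F'}+\Delta_{F'}=\sigma^*(K_F+\Delta_F)$. All coefficients of $\Delta_F$ are less than $1$. The coefficient of $S'$ in $\Delta_{F'}$ is
$$
\left(r+\frac16\right)+\frac{5-g}6-r=1-\frac g6<1.
$$
Hence $(F,\Delta_F)$ is klt.
\end{step}
The proof of Theorem \ref{thm-fund} is complete.
\end{proof}

The same phenomenon occurs on a classical Calabi--Yau threefold (see \cite{beauville}).

\begin{thm}\label{thm-threefold}
There exist a smooth projective threefold $V$ with $K_V\sim 0$ and a prime divisor $N$ on $V$ with the following property. For every unit vector $\theta\in\mathbb R^2$, there is a nef $\mathbb R$-divisor $P_\theta$ on $V$ such that $P_\theta+\varepsilon N$ has growth $m\,d_\theta(m)$ for every $\varepsilon>0$.
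\end{thm}

\begin{proof}
We first construct $V$ and then count sections.
\setcounter{step}{0}
\begin{step}
The group $\mu_3=\langle\zeta^2\rangle$ acts on $E^3$ with $27$ fixed points, all of which are $3$-torsion points. Let $\alpha\colon\widetilde V\to E^3$ be the blow-up at these points, and let $\tau\colon\widetilde V\to V=\widetilde V/\mu_3$ be the quotient. As before, $V$ is smooth. The form $\alpha^*(dz_1\wedge dz_2\wedge dz_3)$ is invariant, and its divisor is the ramification divisor of $\tau$. Hence $K_V\sim 0$.

We write $E^3=E^2\times E$. Let $\widetilde N$ be the strict transform of $E^2\times\{0\}$, and put $N=\tau(\widetilde N)$. Then
$$
\tau^*N=\widetilde N=\alpha^*(E^2\times\{0\})-\Sigma,
$$
where $\Sigma$ is the sum of the nine exceptional divisors over $E^2\times\{0\}$. As above, there is a nef $\mathbb R$-divisor $P_\theta$ on $V$ such that $\tau^*P_\theta$ is numerically equivalent to the pull-back of $[(\theta\cdot x)^2]$ from $E^2$.
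\end{step}
\begin{step}
We fix $k\geq 2$ and put $j=\lceil\varepsilon m\rceil$. Let $W_m$ be the subspace of
$$
H^0(E^2,L_{m,k})\otimes H^0\bigl(E,\mathcal O_E((j+k)\cdot 0)\bigr)
$$
consisting of the sections which vanish to order at least $j$ at the nine fixed points in $E^2\times\{0\}$. By Lemma \ref{lem-finite} and Lemma \ref{lem-test}, applied with $G$ the pull-back of the divisor $\Theta$ of $E^3$, it suffices to show that $\dim W_m\asymp m\,d_\theta(m)$.

The second tensor factor has a basis $(u_s)$, where $u_s$ vanishes to order exactly $s$ at $0$ and $s\in\{0,1,\ldots,j+k-2,j+k\}$. Let $\sum_sw_s\otimes u_s$ be a nonzero element of $W_m$, and let $s$ be the least index with $w_s\neq 0$. Then $w_s$ vanishes to order at least $j-s$ at the origin of $E^2$. By Lemma \ref{lem-abelian} (2), we have $j-s\leq C_2d_\theta(m)$. Hence, by Lemma \ref{lem-abelian} (1),
$$
\dim W_m\leq C_1m\,(C_2d_\theta(m)+k+1)\lesssim m\,d_\theta(m).
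$$
Conversely, $w\otimes u_s\in W_m$ if $w$ is as in Lemma \ref{lem-abelian} (3) and $\max\{0,j-t_m\}\leq s\leq j$. By \eqref{eq-d}, we get
$$
\dim W_m\geq\frac m4\,(\min\{j,t_m\}+1)\gtrsim m\,d_\theta(m).
$$
\end{step}
This proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-CY}}\label{sec6}

We now multiply two divisors whose numbers of sections peak at different scales.

\begin{proof}[Proof of Theorem \ref{thm-main}]
There are three steps.
\setcounter{step}{0}
\begin{step}[Construction]
We put
$$
g=\min\{a+1,5\},\qquad g'=b+1,\qquad \gamma=\frac{a-1}a,\qquad \gamma'=\frac{b-1}b.
$$
Since $g,g'\geq 3$ and $\gamma,\gamma'\geq 1/2$, Lemma \ref{lem-dio} applies and gives $\theta$ and $\theta'$. With the notation of Section \ref{sec5}, we put
$$
F=F_{g,a},\qquad Y=F_{g',b},\qquad X=F\times Y.
$$
Let $p\colon X\to F$ and $f\colon X\to Y$ be the projections. We put
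$$
\Delta=p^*\Delta_F,\qquad D=p^*D_\theta,\qquad Q=D_{\theta'},
$$
where $\Delta_F$ is given by Theorem \ref{thm-fund} (2). The pair $(X,\Delta)$ is klt. Since $K_{X/Y}\sim p^*K_F$, the divisor
$$
D-(K_{X/Y}+\Delta)\sim_{\mathbb Q}p^*\pi^*P_\theta
$$
is nef. Thus all assumptions of Problem \ref{prob} are satisfied. When $a=b=2$, we have $g=g'=3$ and $\dim F=\dim Y=5$.
\end{step}
\begin{step}[The fiber and the base]
By Theorem \ref{thm-fund} (1), $D|_F=D_\theta$ has growth $m\,d_\theta(m)^a$. Since $1+a\gamma=a$, Lemma \ref{lem-dio} (i), (ii) and Lemma \ref{lem-ks} give $\ks(F,D|_F)=a$. In the same way, $\ks(Y,Q)=b$.
\end{step}
\begin{step}[The total space]\label{step-total}
By Lemma \ref{lem-product}, $D+f^*Q$ has growth
$$
u(m)=m^2\,d_\theta(m)^a\,d_{\theta'}(m)^b.
$$
We put
$$
e_1=2+a\gamma+\frac b{g'}=a+1+\frac b{b+1}
\quad\text{and}\quad
e_2=2+\frac ag+b\gamma'=b+1+\frac ag.
$$
By (i) and (iii) of Lemma \ref{lem-dio}, we have $u(m)\lesssim m^{\max\{e_1,e_2\}}$. By (ii) and the lower bounds in (i), we have $\limsup u(m)/m^{e_i}>0$ for $i=1,2$. Note that $\lfloor a/g\rfloor=\lfloor a/5\rfloor$. Hence Lemma \ref{lem-ks} gives
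$$
\ks(X,D+f^*Q)=\max\{\lfloor e_1\rfloor,\lfloor e_2\rfloor\}=\max\left\{a,\ b+\left\lfloor\frac a5\right\rfloor\right\}+1.
$$
This is less than $a+b$, because $b\geq 2$ and $a-\lfloor a/5\rfloor\geq 2$.
\end{step}
We have proved Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CY}]
We apply Lemma \ref{lem-dio} with $g=g'=2$ and $\gamma=\gamma'=2/3$. We take $V$, $N$, $P=P_\theta$, and $P'=P_{\theta'}$ from Theorem \ref{thm-threefold}. By Lemma \ref{lem-product}, the divisors $D_F$ and $Q$ have growth $m^3d_\theta(m)^3$ and $m^3d_{\theta'}(m)^3$. Lemma \ref{lem-ks} applies to each of them with $e=5$. As in Step \ref{step-total} above, it applies to $\pr_F^*D_F+\pr_Y^*Q$ with $e=5+9/2$. This gives the three numerical dimensions.

Finally, we put $\Delta=\varepsilon\pr_F^*\sum_i\pr_i^*N$ on $X=F\times Y$. The pair $(X,\Delta)$ is klt for small $\varepsilon$. Since $K_{X/Y}\sim 0$, the divisor $\pr_F^*D_F-(K_{X/Y}+\Delta)$ is nef.
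\end{proof}

The smallest case of Theorem \ref{thm-main} is worth spelling out.

\begin{ex}\label{ex-22}
Let $a=b=2$. Then $F=Y=F_{3,2}$ is a $\mathbb P^2$-bundle over a resolution of $E^3/\mu_6$. Theorem \ref{thm-fund} (2) applies to both factors, so $D|_F$ and $Q$ are both of the form $K_F+\Delta_F+(\text{nef})$. Each of them has between $m^{5/3}$ and $m^2$ sections, up to constants, and reaches the order $m^2$ infinitely often. On the product, the number of sections is $O(m^{11/3})$. Thus subadditivity of $\ks$ already fails for products of generalized klt pairs with real nef parts.
\end{ex}

\begin{rem}
The failure is not caused by the convention that $\ks$ is an integer. In the proof of Theorem \ref{thm-main}, the real exponents $\limsup\log h^0/\log m$ on $F$ and on $Y$ are exactly $a$ and $b$. On $X$, the exponent is $\max\{e_1,e_2\}<a+b$.
\end{rem}

\section{What remains true:~Theorem \ref{thm-true}}\label{sec7}

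This section does not use Sections \ref{sec4}--\ref{sec6}. Its starting point is the estimate of Nakayama and Fujino which comes from the theory of mixed-$\omega$-sheaves.

\begin{lem}\label{lem-mixed}
In Problem \ref{prob}, assume that $X$ is smooth, that $\Supp\Delta$ is a simple normal crossing divisor, and that $D|_F$ and $Q$ are pseudo-effective. Then
$$
\ks(X,D+f^*Q)\geq\max\bigl\{\ks^-(F,D|_F)+\ks(Y,Q),\ \ks(F,D|_F)+\ks^-(Y,Q)\bigr\}.
$$
\end{lem}

\begin{proof}
Let $A$ be a sufficiently ample divisor on $X$, and then let $H$ be a sufficiently ample divisor on $Y$. It is shown in the proof of \cite[Theorem 11.3]{fujino-omega} that
$$
h^0(X,\lceil m(D+f^*Q)\rceil+A+2f^*H)\geq\operatorname{rank}f_*\mathcal O_X(\lceil mD\rceil+A)\cdot h^0(Y,\lfloor mQ\rfloor+H)
$$
for all $m\geq 1$. Since $F$ is sufficiently general, the rank is at least $h^0(F,\lfloor mD|_F\rfloor+A|_F)$. We choose $A$ and $H$ so ample that $A|_F$ and $H$ compute both $\ks$ and $\ks^-$ of $D|_F$ and $Q$, respectively.

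If one nonnegative sequence has positive lower limit and another has positive upper limit, then their product has positive upper limit. The divisors on the left form an admissible sequence for $D+f^*Q$. So the assertion follows from Lemma \ref{lem-test}.
\end{proof}

We recall three facts on a pseudo-effective $\mathbb R$-divisor $B$ on a smooth projective variety $W$ from \cite[Chapter V, Section 1 and 2.7.~Proposition]{nakayama}. For the linear lower bound in (N1), see also \cite[Proposition 3.3.2]{bchm}.
\begin{itemize}
\item[(N1)] We have $\ks^-(W,B)\geq 0$. If $\ks(W,B)\geq 1$, then $\ks^-(W,B)\geq 1$.
\item[(N2)] If $B$ is nef, then $\ks^-(W,B)=\ks(W,B)$.
\item[(N3)] Both $\ks$ and $\ks^-$ are preserved by birational pull-back.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-true}]
By the reduction at the beginning of the proof of \cite[Theorem 11.3]{fujino-omega}, we may assume that $X$ is smooth and that $\Supp\Delta$ is a simple normal crossing divisor. This reduction preserves the three numerical dimensions and the rationality of the coefficients. Then (1) follows from Lemma \ref{lem-mixed} and (N1).

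For (2), it suffices by Lemma \ref{lem-mixed} to prove that $\ks^-(F,D|_F)=\ks(F,D|_F)$. We have $D|_F=K_F+\Delta|_F+M$, where $(F,\Delta|_F)$ is log canonical and $M$ is a nef $\mathbb Q$-divisor. By \cite{openai}, a projective generalized log canonical $\mathbb Q$-pair with pseudo-effective adjoint divisor has a minimal model. Hence there are birational morphisms $p\colon W\to F$ and $q\colon W\to F'$, with $W$ smooth and $F'$ normal and projective, such that
$$
p^*(D|_F)=q^*D'+G.
$$
Here $D'$ is nef, and $G$ is effective and $q$-exceptional.

For a Cartier divisor $A$ on $W$, we choose a Cartier divisor $A'\geq q_*A$ on $F'$. Pushing divisors forward to $F'$ and pulling them back, we see that
$$
H^0(W,\lfloor m(q^*D'+G)\rfloor+A)\subset H^0(W,\lfloor mq^*D'\rfloor+q^*A')
$$
as spaces of rational functions. Together with (N2), (N3), and $G\geq 0$, this gives
$$
\ks(F,D|_F)\leq\ks(W,q^*D')=\ks^-(W,q^*D')\leq\ks^-(F,D|_F).
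$$
Thus we obtain (2).
\end{proof}

We end with the point which is left open.

\begin{rem}\label{rem-five}
Let $a\geq 5$ and $b>a-\lfloor a/5\rfloor$. By Theorems \ref{thm-main} and \ref{thm-true}, the least possible value of $\ks(X,D+f^*Q)$ lies between $\max\{a,b\}+1$ and $b+\lfloor a/5\rfloor+1$. The number $5$ enters only in Step \ref{step-boundary} of the proof of Theorem \ref{thm-fund}, where the discrepancy $g/6-1$ has to be negative. We do not know whether $\ks^-(K_F+\Delta_F+M)$ can be equal to $1$ while $\ks(K_F+\Delta_F+M)$ is arbitrarily large, with $(F,\Delta_F)$ log canonical and $M$ nef.
\end{rem}

\end{document}
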